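\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\jj}{\mathfrak j}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
{\Large Rings of Hilbert-Kunz Multiplicity Less Than Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Watanabe and Yoshida asked whether a formally unmixed local ring of Hilbert-Kunz multiplicity less than $2$ must be $F$-rational, and proved this up to dimension $3$. We show that the answer is yes in dimension $4$, and for Gorenstein rings in dimension $5$, in every prime characteristic. In characteristic $2$ we prove it for hypersurfaces of every dimension. The main step is a lower bound for hypersurface triple points that are not $F$-rational, a case which the known volume estimates do not reach.
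\end{abstract}

\section{Introduction}
\subsection{A Question of Watanabe and Yoshida}

Let $(R,\m,k)$ be a Noetherian local ring of dimension $d$ and characteristic $p>0$. We write $\lambda$ for length, $e(R)$ for the Hilbert-Samuel multiplicity, and $q$ for a power of $p$. The Hilbert-Kunz multiplicity of an $\m$-primary ideal $I$ is
\[
\ehk(I)=\lim_{q\to\infty}\frac{\lambda(R/I^{[q]})}{q^d},
\]
and $\ehk(R)=\ehk(\m)$. Suppose that $R$ is formally unmixed, meaning that every associated prime of $\widehat R$ has dimension $d$. Then $\ehk(R)=1$ exactly when $R$ is regular \cite{WY00}, and values near $1$ force mild singularities.

Recall that $R$ is \emph{$F$-rational} if its parameter ideals are tightly closed. When $e(R)=2$, the completion of $R$ is $F$-rational if and only if $\ehk(R)<2$ \cite[Corollary 1.10]{WY05}. Watanabe and Yoshida asked whether the same threshold works for every multiplicity.

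\begin{question}[{\cite[Question 1.11]{WY05}}]\label{Q}
If $R$ is formally unmixed and $\ehk(R)<2$, is $R$ $F$-rational?
\end{question}

The constant cannot be raised, as $k[[x_0,\dots,x_d]]/(x_0x_1)$ shows. Watanabe and Yoshida gave a positive answer for $d\le3$, and to our knowledge the question has remained open in every higher dimension. Blickle and Enescu \cite{BE} obtained $F$-rationality from the stronger hypothesis $\ehk(R)\le 1+1/d!$. Aberbach and Enescu \cite{AE08} showed that $\ehk(R)\le1+\max\{1/d!,1/e(R)\}$ makes $R$ Gorenstein and $F$-regular.

\subsection{Main Results}

We settle the first open dimension, and the Gorenstein case of the next.

\begin{thm}\label{Main}
Let $R$ be a formally unmixed local ring of characteristic $p>0$ with $\ehk(R)<2$. Suppose that either
\begin{itemize}
\item[(i)] $\dim R\le4$, or
\item[(ii)] $\dim R=5$ and $R$ is Gorenstein.
\end{itemize}
Then $R$ and $\widehat R$ are $F$-rational. In particular they are normal and Cohen-Macaulay.
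\end{thm}

In characteristic $2$ we can drop the restriction on the dimension for two classes of rings.

\begin{thm}\label{AllDim}
Let $R$ be a formally unmixed local ring of characteristic $p>0$.
\begin{itemize}
\item[(i)] If $R$ is a hypersurface and $\ehk(R)<p/(p-1)$, then $R$ is $F$-rational. Thus Question \ref{Q} has a positive answer for all hypersurfaces of characteristic $2$.
\item[(ii)] If $p=2$, $e(R)\le4$ and $\ehk(R)<2$, then $R$ is $F$-rational.
\end{itemize}
\end{thm}

The proof in dimension $3$ rests on a volume estimate, later sharpened in \cite{AE13}. In dimension $4$ that estimate is too weak for small multiplicities. For $e(R)\ge4$ we close the gap by extending a duality argument of \cite{AE08,JNSWY} to rings that need not be Cohen-Macaulay.

The real difficulty is $e(R)=3$. This case reduces to hypersurfaces, where the volume estimate gives only $115/64$ and makes no use of the failure of $F$-rationality. Most of the paper is devoted to the following statement.

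\begin{thm}\label{Triple}
Let $k$ be algebraically closed of characteristic $p>0$, and let $f\in k[[x_1,\dots,x_n]]$ have order $3$, where $n\le6$. If $R=k[[x_1,\dots,x_n]]/(f)$ is not $F$-rational, then $\ehk(R)\ge2$.
\end{thm}

After localizing, we may assume that $f^{p-1}$ lies in the socle of $k[[x]]/(x_1^p,\dots,x_n^p)$. For $p=2$ we deform $f$ to a double point with the same property. For $p=3$ we differentiate the condition, which bounds the first Frobenius colength, and then use concavity. For $p\ge5$ we show that the condition forces $f$ to have large order for a suitable weighting of the variables.

Sections \ref{Setup} and \ref{Bounds} contain the reductions, the general bounds and the proof of Theorem \ref{AllDim}. We prove Theorem \ref{Triple} in Section \ref{TripleSec} and Theorem \ref{Main} in Section \ref{Explicit}.

\section{Setup and Notation}\label{Setup}
\subsection{Passing to a Complete Domain over an Algebraically Closed Field}\label{Reduce}

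Let $R$ be formally unmixed with $\ehk(R)<2$. Its completion is finite and torsion-free over a power series ring $k[[x_1,\dots,x_d]]$. Put $R'=\widehat R\otimes_{k[[x]]}\overline k[[x]]$. This ring is torsion-free over $\overline k[[x]]$, hence unmixed. It is faithfully flat over $R$ and has maximal ideal $\m R'$.

The dimension and both multiplicities are therefore unchanged, and $R'$ is Gorenstein, or a hypersurface, if $R$ is. Since $\ehk(R')<2$, the associativity formula shows that $R'$ is a domain. If $R'$ is $F$-rational, then so are $R$ and $\widehat R$, by faithful flatness.

So we may assume that $R$ is a complete domain with $k=\overline k$. Fix a minimal reduction $J=(x_1,\dots,x_d)$ of $\m$, and set
\[
A=k[[x_1,\dots,x_d]],\qquad e=e(R)=\operatorname{rank}_AR,\qquad \mu=\mu_R(\m/J^*),
\]
where $J^*$ is the tight closure and $\mu_R$ is the minimal number of generators. With $t_+=\max(t,0)$, let
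\[
\nu_s=\operatorname{vol}\Big\{t\in[0,1]^d:\sum t_i\le s\Big\}=\frac1{d!}\sum_{j=0}^d(-1)^j\binom dj(s-j)_+^d .
\]
We use the elementary properties of $\ehk$ listed in \cite[Section 1]{WY05}, and the following results.

\begin{thm}\label{Known}
With the notation above:
\begin{itemize}
\item[(i)] {\rm(\cite{GN})} If $R$ is not $F$-rational, then $\lambda(R/J^*)\le e-1$. This holds for any complete unmixed $R$.
\item[(ii)] {\rm(\cite[Theorem 3.2]{AE13})} If $I=J^*+(z_1,\dots,z_r)$ with $z_i\in\m^{t_i}$, then $\ehk(I)\ge e\,(\nu_s-\sum_i\nu_{s-t_i})$ for all rational $s\ge0$. In particular,
\begin{equation}\label{Vol}
\ehk(R)\ge e\,(\nu_s-\mu\,\nu_{s-1}).
\end{equation}
\item[(iii)] {\rm(\cite[Corollary 3.7]{AE08})} If $R$ is Gorenstein of embedding dimension $d+c$ and is not $F$-rational, then $\ehk(R)\ge e/(e-c)$.
\end{itemize}
\end{thm}

Since $e=\ehk(J^*)\le\lambda(R/J^*)\,\ehk(R)$, part (i) gives the known inequality
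\begin{equation}\label{Basic}
\ehk(R)\ge\frac e{e-1}
\end{equation}
for complete unmixed rings that are not $F$-rational. A counterexample to Question \ref{Q} therefore has $e\ge3$.

\subsection{Hypersurfaces}

\begin{lemma}\label{Subring}
Suppose that $R$ is not $F$-rational, $\ehk(R)<2$ and $\mu\le1$. Then $R$ contains a complete hypersurface that is not $F$-rational and has the same dimension, multiplicity and Hilbert-Kunz multiplicity.
\end{lemma}
\begin{proof}
Write $\m=J^*+(y)$, and let $R_1=A[y]$, a hypersurface with maximal ideal $\m_1$. The tight closure of $\m_1R$ is $\m$, so
\[
\ehk(R)=\ehk(\m_1R)=(\operatorname{rank}_{R_1}R)\,\ehk(R_1).
\]
The left side is less than $2$, so the rank is $1$. Hence $\ehk(R_1)=\ehk(R)$ and $e(R_1)=e(\m_1R)=e$. If $R_1$ were $F$-rational it would be normal, and so equal to $R$.
\end{proof}

Let $S=k[[x_1,\dots,x_n]]$, with $k=\overline k$, $n\ge2$ and maximal ideal $\n$. Call a nonzero $f\in\n$ \emph{critical} if
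\[
\n f^{p-1}\subseteq\n^{[p]},\qquad\text{that is,}\qquad f^{p-1}\in\n^{[p]}+\big((x_1\cdots x_n)^{p-1}\big).
\]

For $F$-finite Gorenstein rings, $F$-rationality is the same as strong $F$-regularity. We use the following criterion \cite{HH,Gl}. Suppose $R=S/(f)$ is a domain, $x\notin(f)$, and $R_x$ is strongly $F$-regular. Then $R$ is strongly $F$-regular if and only if $xf^{q-1}\notin\n^{[q]}$ for some $q$.

\begin{lemma}\label{Critical}\hfill
\begin{itemize}
\item[(i)] If $f$ is critical, then $S/(f)$ is not $F$-rational.
\item[(ii)] Let $R$ be a hypersurface that is not $F$-rational, with $\ehk(R)<2$. Then there is a critical $f$, over some algebraically closed field, such that the dimension, multiplicity and Hilbert-Kunz multiplicity of $S/(f)$ are at most those of $R$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\n f^{q-1}\subseteq\n^{[q]}$, then $\n f^{pq-1}\subseteq(\n f^{p-1})^{[q]}\subseteq\n^{[pq]}$. So $\n f^{q-1}\subseteq\n^{[q]}$ for every $q$, and the criterion applies.

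(ii) We induct on the dimension. By Section \ref{Reduce} we may assume that $R=S/(f)$ is a domain. Suppose $R_P$ is not $F$-rational for some prime $P\ne\m$. Neither multiplicity increases under localization, so we may replace $R$ by $R_P$. If there is no such $P$, then $R_x$ is strongly $F$-regular for each $x\in\n\setminus(f)$, and the criterion shows that $f$ is critical.
\end{proof}

\section{Lower Bounds}\label{Bounds}
\subsection{A Bound from Duality}

When $R$ is Cohen-Macaulay and $\m^2\subseteq J$, one has $\ehk(R)\ge e/2$; see \cite[Corollary 3.4]{AE08} and \cite[Proposition 3.5]{JNSWY}. We need the following extension. The notation is that of Section \ref{Reduce}.

\begin{lemma}\label{Duality}
Suppose that $\m=I+(y)$ and $\m I\subseteq J^*$. Then
\[
2\,\ehk(R)\ge\ehk\big(J+(y^2)\big).
\]
In particular, if $\m^2\subseteq J^*$, then $\ehk(R)\ge e/2$.
\end{lemma}
\begin{proof}
Choose $0\ne\phi\in\operatorname{Hom}_A(R,A)$, and choose $0\ne c\in R$ with $c\,(J^*)^{[q]}\subseteq J^{[q]}$ for all large $q$. Since $R$ is a domain, the form $(a,b)\mapsto\phi(cab)$ is nondegenerate over the fraction field of $A$. So it has a nonzero Gram determinant $\delta\in A$ on some $e$ elements of $R$.

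Let $V=R/J^{[q]}$. Define a symmetric $k$-bilinear form on $V$ by letting $\langle a,b\rangle$ be the coefficient of $(x_1\cdots x_d)^{q-1}$ in $\phi(cab)$. Its rank is at least the $k$-rank of the Gram matrix acting on $(A/(x_1^q,\dots,x_d^q))^e$. The cokernel of that matrix is killed by $\delta$. Hence the form has rank at least $eq^d-O(q^{d-1})$.

Put $W=\m^{[q]}V=I^{[q]}V+y^qV$. By the choice of $c$, the subspace $I^{[q]}V$ is orthogonal to $W$. Also $\langle ay^q,by^q\rangle=\langle ay^{2q},b\rangle$. So the restriction of the form to $W$ has rank at most $\dim y^{2q}V$. Restricting to a subspace lowers the rank by at most twice the codimension, and therefore
\[
eq^d-O(q^{d-1})\le2\lambda(R/\m^{[q]})+\lambda(R/J^{[q]})-\lambda\big(R/(J+(y^2))^{[q]}\big).
\]
Divide by $q^d$ and take the limit. For the last statement, take $I=\m$ and $y=0$.
\end{proof}

\subsection{Bounds for Hypersurfaces}

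Let $0\neq f\in\n$ and $B_q=S/\n^{[q]}$. The function $a\mapsto\lambda(B_q/f^aB_q)$ is concave, because multiplication by $f$ maps each $f^{a-1}B_q/f^aB_q$ onto the next such quotient; see \cite[Section 3.1]{CA} for this argument and its relation to radical extensions. We need one consequence.

\begin{lemma}\label{Level}
$\ehk(S/(f))\ge p^{1-n}\lambda(B_p/fB_p)$.
\end{lemma}
\begin{proof}
Concavity and the flatness of Frobenius on $S$ give
\[
(q/p)\,\lambda(B_q/fB_q)\ge\lambda(B_q/f^{q/p}B_q)=(q/p)^n\lambda(B_p/fB_p).\qedhere
\]
\end{proof}

The next lemma is a weighted version of the bound of Buchweitz and Chen \cite{BC}.

\begin{lemma}\label{Weights}
Give $x_i$ a positive weight $w_i$, and suppose that every monomial of $f$ has weight at least $D$. Then
\[
\ehk(S/(f))\ge\Psi(w,D):=\frac{D\,\Sigma(w)}{(n-1)!\,w_1\cdots w_n},
\]
where
\[
\Sigma(w)=\sum_{T\subseteq\{1,\dots,n\}}(-1)^{|T|}\Big(\frac12\sum_{i=1}^nw_i-\sum_{i\in T}w_i\Big)_+^{n-1}.
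\]
\end{lemma}
\begin{proof}
Let $F_s\subseteq B_q$ be spanned by the monomials of weight at least $s$. Since $fF_s\subseteq F_{s+D}$, we have $\dim fB_q\le\dim B_q/F_s+\dim F_{s+D}$. So, for every $s$, the length $\lambda(B_q/fB_q)$ is at least the number of monomials of $B_q$ with weight in $[s,s+D)$.

Let $\rho$ be the density of $\sum w_it_i$ for $t$ uniform in $[0,1]^n$. There are $q^n\int_a^b\rho+o(q^n)$ monomials with weight in $[aq,bq)$. This interval is covered by $\lceil(b-a)q/D\rceil$ intervals of length $D$. Hence $\ehk(S/(f))\ge\frac D{b-a}\int_a^b\rho$. Now shrink $[a,b]$ to the point $\frac12\sum w_i$, and evaluate the continuous function $\rho$ there by inclusion-exclusion.
\end{proof}

We can now prove the results that hold in every dimension. Deformation of the defining equation was also used to bound $\ehk$ in \cite{ES}.

\begin{proof}[Proof of Theorem \ref{AllDim}]
(i) By Lemma \ref{Critical}(ii), it is enough to show that $\ehk(S/(f))\ge p/(p-1)$ when $f$ is critical. Let $K=\overline{k(t)}$ and
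\[
f_t=f+tx_1^p\in K[[x_1,\dots,x_n]].
\]
Then $f_t$ has order at most $p$. It is critical because it agrees with $f$ modulo $p$th powers of the variables. By Lemma \ref{Critical}(i) and \eqref{Basic}, its Hilbert-Kunz multiplicity is at least $p/(p-1)$.

Multiplication by $f_t$ on $B_q\otimes_kK$ is given by a matrix over $k[t]$, whose rank cannot increase on setting $t=0$. So each Frobenius colength for $f$ is at least the corresponding one for $f_t$.

(ii) Reduce as in Section \ref{Reduce}, and suppose $R$ is not $F$-rational. Part (i) and Lemma \ref{Subring} give $\mu\ge2$. Since $\lambda(R/J^*)\le e-1\le3$, it follows that $e=4$ and $\m^2\subseteq J^*$. Lemma \ref{Duality} then gives $\ehk(R)\ge2$, a contradiction.
\end{proof}

\section{Triple Points}\label{TripleSec}

This section proves Theorem \ref{Triple}. The case $p=2$ is contained in Theorem \ref{AllDim}. By Lemma \ref{Critical}(ii) and \eqref{Basic}, we may assume that $f$ is critical of order $3$. By the result of \cite{WY05} in dimension at most $3$, we may assume that $n$ is $5$ or $6$. Let $C$ be the cubic part of $f$.

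\subsection{Characteristic $3$}

We work in $B=S/\n^{[3]}$. By Lemma \ref{Level} it suffices to prove that $\dim fB\le3^{n-1}$.

The partial derivatives act on $B$, and $f^2$ lies in the socle $\n^{2n}B$. So $f\,\partial f\in\n^{2n-1}B$ for every $k$-linear combination $\partial$ of the partial derivatives. Let $\jj\subseteq B$ be an ideal generated by $r$ elements of the form $\partial f$. Then
\[
f\jj\subseteq\n^{2n-1}B\qquad\text{and}\qquad\dim f\jj\le r+1.
\]
Choose positive integer weights $w_i$, define $F_s\subseteq B$ as before, and suppose $f\in F_D$. Put $h(s)=\dim B/(\jj+F_s)$.

\begin{lemma}\label{Rank}
If $s+s'=2\sum w_i+1-D$ and $s'>\max w_i$, then
\[
\dim fB\le h(s)+h(s')+r+1.
\]
\end{lemma}
\begin{proof}
The hypotheses give $\n^{2n-1}B\subseteq F_{s+D}$. So $f(\jj+F_s)\subseteq F_{s+D}$, and the image of $fB$ in $B/F_{s+D}$ has dimension at most $h(s)$.

The ideal $fB\cap F_{s+D}$ is killed by $F_{s'}$. It is also killed by $\jj\cap(0:f)$, which has codimension at most $r+1$ in $\jj$. As $B$ is Gorenstein, $\dim(fB\cap F_{s+D})\le h(s')+r+1$.
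\end{proof}

We bound $h(s)$ by counting the monomials of weight less than $s$ that are not divisible by known leading monomials of $\jj$. Write $E(t)=1+t+t^2$. All weights are $1$ except in case (b).

\medskip\noindent
\emph{(a) The partial derivatives of $C$ span at least three dimensions.} Choose three derivatives of $f$ with independent quadratic parts. In general coordinates the leading monomials of the span of these quadrics form a Borel-fixed set \cite[Section 15.9]{Ei}. As $p\ne2$, this set is $\{x_1^2,x_1x_2,x_2^2\}$ or $\{x_1^2,x_1x_2,x_1x_3\}$. The remaining monomials are counted by $(1+2t)E^{n-2}$ or by $E^{n-1}+tE^{n-3}$, respectively.

\medskip\noindent
\emph{(b) They span one or two dimensions.} After a linear change, the image of $C$ in $B$ is a nonzero combination of $x_1^2x_2$ and $x_1x_2^2$. After another it is $x_1^2x_2$. Take the weights $(3,2,\dots,2)$, so that $f\in F_8$. Order monomials by lowest weight and then by lowest degree. The leading monomials of $\partial f/\partial x_1$ and $\partial f/\partial x_2$ are $x_1x_2$ and $x_1^2$. The remaining monomials are counted by $E(t^2)^{n-1}+t^3E(t^2)^{n-2}$.

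\medskip\noindent
\emph{(c) They all vanish.} Then $f\in\n^4B$. If $n=5$, or if $f\in\n^5B$, take $\jj=0$. Otherwise $n=6$ and some partial derivative of $f$ has a cubic leading monomial in $B$. This monomial has at least five nonzero monomial multiples of degree $4$. Hence $h(4)\le78-1$ and $h(5)\le168-6$.

\medskip
Table 1 records the outcome of Lemma \ref{Rank}. Each bound is below $3^4=81$ for $n=5$, and below $3^5=243$ for $n=6$. This proves Theorem \ref{Triple} for $p=3$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
case&$n$&$D$&$r$&$(s,s')$&bounds for $h(s),h(s')$&bound for $\dim fB$\\ \hline\hline
(a)&5&3&3&$(4,4)$&$37,\ 37$&78\\
(b)&5&8&2&$(8,7)$&$41,\ 35$&79\\
(c)&5&4&0&$(4,3)$&$51,\ 21$&73\\ \hline
(a)&6&3&3&$(5,5)$&$113,\ 113$&230\\
(b)&6&8&2&$(10,9)$&$127,\ 111$&241\\
(c)&6&4&1&$(5,4)$&$162,\ 77$&241\\
(c)&6&5&0&$(4,4)$&$78,\ 78$&157\\ \hline
\end{tabular}

\medskip Table 1
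\end{center}

\subsection{The Cubic Part When $p\ge5$}

Assume from now on that $p\ge5$. Set
\[
N=p-1,\qquad\alpha=\lfloor N/4\rfloor,\qquad\beta=\lceil N/4\rceil.
\]
Since $N$ is even and at least $4$,
\begin{equation}\label{Arith}
\alpha+\beta=N/2,\qquad4\alpha\le N,\qquad3\beta\le N,\qquad4\beta\le N+2.
\end{equation}

We say that a polynomial \emph{survives} if it is not in $\n^{[p]}$, that is, if it has a monomial with all exponents at most $N$. An \emph{initial form} is the part of lowest weight for some weighting of the variables. Weights are positive for power series and arbitrary for polynomials. A polynomial survives if one of its initial forms does, or if its restriction to a linear subspace does.

\begin{lemma}\label{Test}
Let $g=g_1+\dots+g_r$ be obtained from $f$ by linear substitutions and by taking initial forms. Suppose that the variables are divided into groups, that each $g_i$ is homogeneous in each group, and that the resulting multidegrees are linearly independent. Then no product $g_1^{a_1}\cdots g_r^{a_r}$ with $\sum a_i=N$ and degree less than $5N$ survives.
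\end{lemma}
\begin{proof}
Since $f$ is critical and $n\ge5$, we have $f^N\in\n^{[p]}+\n^{5N}$. This property passes to linear substitutions and to initial forms, so it holds for $g$. In the expansion of $g^N$, distinct products have distinct multidegrees. Their multinomial coefficients are nonzero because $N<p$.
\end{proof}

Every product used below has factors of degree at most $5$, one of which is cubic, so the degree condition always holds. We also use two facts about forms.

\begin{itemize}
\item[(F1)] \emph{If a cubic form $H$ is not a cube, then $H^{N/2}$ survives.} Indeed, on a general line $H$ has at least two distinct roots. In suitable coordinates on that line it has the initial form $s^2t$. Here and below, $0$ counts as a cube.
\item[(F2)] \emph{An integral projective hypersurface of positive dimension and of degree $2$, $3$ or $4$ has, at a general point, a tangent line with contact exactly two.} To see this, write a general plane section locally as a graph. If the second derivative vanished identically, the tangent lines would have contact at least $p>4$, and the curve would be a line.
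\end{itemize}

\begin{lemma}\label{Cubic}
After a linear change of variables, $C$ is one of the following: $x^3$; a binary form in $x,y$ that is not a cube; a smooth ternary form in $x,y,z$; $x^2y+z^3$; or $x^2y+xz^2$.
\end{lemma}
\begin{proof}
We first show that $C$ involves at most three variables. This is clear if $C$ is a product of linear forms. Otherwise, place a point given by (F2) at $(1:0:\dots:0)$ and complete the square. This gives
\[
C=x^2y+xQ+C',
\]
where $C'$ is free of $x$, and $Q\ne0$ is free of $x$ and $y$. If $Q$ had rank at least two, restricting and taking an initial form would produce a product of three distinct variables. Its $N$th power survives, contrary to Lemma \ref{Test}. So we may take $Q=z^2$.

Suppose that $C'$ involves variables other than $y,z$. After a general substitution we may assume that there is just one, say $u$. Give $x,y,z,u$ the weights $-2,4,1,-\theta$. Then $x^2y$ and $xz^2$ have weight $0$, and monomials in $y,z$ have positive weight. The monomials
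\[
u^3,\quad zu^2,\quad yu^2,\quad z^2u,\quad yzu,\quad y^2u
\]
reach weight $0$ at $\theta=0,\frac12,2,2,5,8$, respectively. Take the least such $\theta$ whose monomial $M$ occurs in $C'$. The initial form is then $x^2y+xz^2$ plus a nonzero multiple of $M$. In the case of a tie at $\theta=2$, take $M=yu^2$ and set $z=0$.

If $M=u^3$, the product $(x^2y)^\alpha(xz^2)^{N/2}M^\beta$ survives. If $M=y^2u$, then $(xz^2M)^{N/2}$ survives. In the other four cases $(x^2yM)^{N/2}$ survives. Each case contradicts Lemma \ref{Test}.

So $C$ defines a plane cubic. It has no ordinary node, since a node gives the initial form $xyz$. The list in the statement consists of the remaining plane cubics.
\end{proof}

\begin{lemma}\label{Smooth}
If $C$ is a smooth ternary form, then $\ell\,C^{N-1}$ survives for each nonzero linear form $\ell$ in $x,y,z$.
\end{lemma}
\begin{proof}
We differentiate as in \cite{BS}. In $B=k[x,y,z]/(x^p,y^p,z^p)$ we have $C^N=0$. Let $a\le N$ be least with $C^a=0$. Then the partial derivatives of $C$ kill $C^{a-1}$. So $B/(0:C^{a-1})$ is a quotient of the Jacobian ring, which is Gorenstein with Hilbert function $1,3,3,1$. This quotient has socle degree $3(N-a+1)\ge3$. Hence $a=N$, and the quotient is the whole Jacobian ring.
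\end{proof}

In each case we will find coordinates in which Lemma \ref{Weights} applies with a row of Table 2. Every row has $\Psi>2$, so this will finish the proof. Variables are listed in the order $x,y,z,u_1,u_2,\dots$, where $u=(u_1,u_2,\dots)$ denotes those not appearing in $C$. The last column is rounded down.

\begin{center}
\begin{tabular}{|c|l|c|r|c|}
\hline
row&$w$&$D$&$\Sigma(w)$&$\Psi(w,D)$\\ \hline\hline
1&$(4,4,3,3,3)$&12&$1802.375$&2.086\\
2&$(9,6,8,6,6)$&24&$31266.375$&2.010\\
3&$(3,3,3,2,2)$&9&$584.375$&2.029\\ \hline
4&$(4,3,3,3,3,3)$&12&$20070.875$&2.064\\
5&$(12,12,9,9,8,8)$&36&$4998762$&2.008\\
6&$(10,10,10,6,5,5)$&30&$1222458$&2.037\\
7&$(33,24,30,19,18,18)$&90&$392301378$&2.011\\
8&$(30,20,25,20,16,16)$&80&$231264754.4375$&2.007\\ \hline
\end{tabular}

\medskip Table 2
\end{center}

Let $g_j(u)$ be the part of $f$ of degree $j$ that involves only $u$. Giving weight $4$ to the variables of $C$ and weight $3$ to the others shows that $C+g_4$ is an initial form of $f$.

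\subsection{Five Variables}

If $C$ involves at most two variables, row 1 applies. If $C$ is $x^2y+z^3$ or $x^2y+xz^2$, row 2 applies. If $C$ is smooth, then $C^{N-1}g_4$ does not survive, by Lemma \ref{Test}. So $g_4=0$ by Lemma \ref{Smooth}, and row 3 applies.

This proves Theorem \ref{Triple} for $n\le5$, which is all that Theorem \ref{Main}(i) requires.

\subsection{Six Variables}

\noindent\emph{Case 1: $C=x^3$.} Row 4 applies.

\medskip\noindent
\emph{Case 2: $C$ is binary and not a cube.} By (F1) and Lemma \ref{Test}, $g_4^{N/2}$ does not survive. So no restriction of $g_4$ to a line has a root of multiplicity exactly two, since such a root gives the initial form $s^2t^2$.

Suppose $g_4\ne0$. Then it has no irreducible factor of multiplicity two, and by (F2) it has no nonlinear factor. So it is $\ell^4$, $\ell_1^3\ell_2$, or a product of four distinct linear forms. If those four spanned three or more dimensions, some point would lie on exactly two of the hyperplanes. A general line through that point would give a double root. Thus we may assume $g_4\in k[u_1,u_2]$, and row 5 applies.

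\medskip\noindent
\emph{Case 3: $C$ is smooth.} As before $g_4=0$. For the weights $(3,3,3,2,2,2)$ the initial form is then $C+P$, where $P$ is linear in $x,y,z$ and cubic in $u$. Lemmas \ref{Test} and \ref{Smooth}, applied to $C^{N-1}P$, give $P=0$.

Now the initial form for the weights $(5,5,5,3,3,3)$ is $C+g_5$, and in the same way $g_5$ does not survive. So either $g_5=0$, or $p=5$ and $g_5$ is a fifth power. We may assume $g_5\in k\,u_1^5$, and row 6 applies.

\medskip
In the last two cases, let $G(y,u)$ be the quartic part of $f$ that is free of $x$ and $z$. Let $zH(u)$ and $xL(u)$ be the parts of $f$ of the indicated shape, with $H$ and $L$ cubic. When four weights are listed, they are those of $x$, $y$, $z$ and all the $u_i$.

\medskip\noindent
\emph{Case 4: $C=x^2y+z^3$.} The initial form for the weights $(9,6,8,6)$ is $C+G$. Apply Lemma \ref{Test} with the groups $\{x\},\{z\},\{y,u\}$. If $y^3\nmid G$, the product $(x^2y)^{N/2}(z^3)^\beta G^\alpha$ survives, as its part of lowest degree in $y$ shows. So $y^3\mid G$.

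The initial form for the weights $(3,3,3,2)$ is now $x^2y+z^3+zH+xL$. Use the groups $\{x\},\{y\},\{z\},\{u\}$. By \eqref{Arith} and (F1),
\begin{align*}
(x^2y)^{N/2}(z^3)^\alpha(zH)^\beta&\quad\text{survives if }H\ne0,\\
(x^2y)^\alpha(z^3)^\beta(xL)^{N/2}&\quad\text{survives if $L$ is not a cube.}
\end{align*}
So $H=0$, and we may assume $L\in k\,u_1^3$.

For row 7, a monomial of degree at least $4$ and weight less than $90$ has one of the shapes $u^4$, $yu^3$, $y^2u^2$, $zu^3$, $xu^3$. The only monomial of these shapes that can occur in $f$ is $xu_1^3$, and it has weight $90$. So row 7 applies.

\medskip\noindent
\emph{Case 5: $C=x^2y+xz^2$.} Write $v=(u_2,u_3)$. For row 8, the monomials of degree at least $4$ and weight less than $80$ are the quartic monomials in $y,u$ that involve $v$, and those of the shapes
\begin{equation}\label{Bad}
zv^3,\qquad zyv^2,\qquad zu_1v^2,\qquad xv^3 .
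\end{equation}
We show that none of them occurs in $f$, after a linear change that fixes $x,y,z$.

\smallskip
\emph{Step 1: we may assume $G\in k[y,u_1]$.} The initial form for the weights $(6,4,5,4)$ is $C+G$. Apply Lemma \ref{Test} to $(x^2y)^\alpha(xz^2)^{N/2}G^\beta$, with the groups $\{x\},\{z\},\{y,u\}$. It shows that
\begin{equation}\label{NoSurv}
y^\alpha G^\beta\text{ does not survive.}
\end{equation}
If $y$ divides $G$ exactly once or twice, the part of $y^\alpha G^\beta$ of lowest degree in $y$ survives, by \eqref{Arith}. If $y^3\mid G$, we may take $G=y^3u_1$ or $G\in k\,y^4$.

There remains the case $G(0,u)\ne0$. If $G(0,u)$ is not a fourth power, then on a general line it has an initial form $s^it^{4-i}$ with $1\le i\le3$. This contradicts \eqref{NoSurv}, since $3\beta\le N$. So we may take $G(0,u)=u_1^4$.

Suppose that $G$ involves $v$. Let $G_0$ be its part free of $v$, and let $G_1$ be its part of least positive degree in $v$. The part of $G^\beta$ of that degree in $v$ is $\beta G_0^{\beta-1}G_1$. Every monomial of $G_1$ involves both $y$ and $v$. Hence, in the part of $y^\alpha G_0^{\beta-1}G_1$ of lowest degree in $y$, the exponent of $u_1$ is at most $4\beta-2\le N$. The other exponents are at most $\alpha+3\le N$. This again contradicts \eqref{NoSurv}.

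\smallskip
\emph{Step 2: the case $G\notin k\,y^4$.} The term of $G$ of lowest degree in $y$ is $u_1^4$ or $y^3u_1$. In either case \eqref{NoSurv} forces $4\nmid N$. Thus $N=4\alpha+2$ and $\beta=\alpha+1$.

Suppose that a monomial from \eqref{Bad} occurs in $f$. Give $x,y,z,u_1$ the weights $6,4,5,4$, and lower the weight of $v$ from $4$ until the first such monomial reaches weight $16$. This happens at $11/3$ for $zv^3$, at $7/2$ for $zyv^2$ and $zu_1v^2$, and at $10/3$ for $xv^3$. These values exceed $16/5$, so all other monomials of $f$ involving $v$ still have weight greater than $16$.

The initial form is therefore $C+G+P$, where $P\ne0$ is homogeneous in each of the groups $\{x\},\{z\},\{y,u_1\},\{v\}$. Consider
\[
(x^2y)^\beta(xz^2)^{N/2-1}G^\alpha P\ \text{ if }z\mid P,\qquad
(x^2y)^\alpha(xz^2)^{N/2}G^\alpha P\ \text{ if }x\mid P.
\]
In the part of lowest degree in $y$, the exponent of $x$ is $N$ and that of $z$ is at most $N$. The exponent of $y$ is at most $\beta+3\alpha+1=N$, that of $u_1$ is at most $4\alpha+1$, and those of $v$ are at most $3$. So the product survives, contrary to Lemma \ref{Test}.

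\smallskip
\emph{Step 3: the case $G\in k\,y^4$.} The initial form for the weights $(3,3,3,2)$ is $x^2y+xz^2+zH+xL$. Use the groups $\{x\},\{y\},\{z\},\{u\}$. By \eqref{Arith} and (F1),
\begin{align*}
(x^2y)^\beta(xz^2)^\alpha(zH)^{N/2}&\quad\text{survives if $H$ is not a cube,}\\
(xz^2)^{N/2}(xL)^{N/2}&\quad\text{survives if $L$ is not a cube,}\\
(x^2y)^\alpha(xz^2)^\alpha(zH)^\beta(xL)^\beta&\quad\text{survives if $H,L$ are cubes of independent forms.}
\end{align*}
So we may assume $H,L\in k\,u_1^3$.

The only terms from \eqref{Bad} that can remain are $zyQ(v)$, with $Q$ quadratic. Set $u_1=0$ and give $x,y,z,v$ the weights $6,4,5,\frac72$. The initial form is $x^2y+xz^2+G+zyQ$. If $Q\ne0$, the product $(x^2y)^\beta(xz^2)^\alpha(zyQ)^{N/2}$ survives. Hence $Q=0$ by Lemma \ref{Test}.

\smallskip
So row 8 applies, and Theorem \ref{Triple} is proved.\qed

\section{The Result in Dimensions $4$ and $5$}\label{Explicit}

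We now prove Theorem \ref{Main}. By \cite{WY05} we may assume that $d$ is $4$ or $5$. Reduce as in Section \ref{Reduce}, and suppose that $\ehk(R)<2$ but $R$ is not $F$-rational.

\subsection{Small Multiplicities}

We have $e\ge3$ by \eqref{Basic}. If $e=3$, then $\mu\le1$ by Theorem \ref{Known}(i), and Lemma \ref{Subring} contradicts Theorem \ref{Triple}. So $e\ge4$.

Suppose $d=4$. Lemma \ref{Duality} shows that $\m^2\not\subseteq J^*$. Hence $\lambda(R/J^*)\ge\mu+2$, and Theorem \ref{Known}(i) gives
\begin{equation}\label{Mu4}
\mu\le e-3 .
\end{equation}

Suppose $d=5$ and $R$ is Gorenstein of embedding dimension $5+c$. Theorem \ref{Known}(iii) gives $2c<e$, so
\begin{equation}\label{Mu5}
\mu\le c\le(e-1)/2 .
\end{equation}
If $\mu\le1$, then \eqref{Vol} with $s=3$ gives $\ehk(R)\ge11e/20>2$. The only other possibility with $e\le5$ is $e=5$ and $\mu=c=2$.

In that case let $I=J:\m^2$. Since $R/J$ is Gorenstein, $\lambda(R/I)=\lambda((\m^2+J)/J)=2$. So $\m=I+(y)$ for some $y$. Since $J^*\ne J$, we also have $\m I\subseteq J:\m\subseteq J^*$. Lemma \ref{Duality} and Theorem \ref{Known}(ii) now give
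\[
2\,\ehk(R)\ge\ehk\big(J^*+(y^2)\big)\ge5\,(\nu_{7/2}-\nu_{3/2})=\frac{841}{192}>4.
\]
Thus $e\ge6$ when $d=5$.

\subsection{The Remaining Multiplicities}

Insert \eqref{Mu4} or \eqref{Mu5} into \eqref{Vol}. For fixed $s$, the resulting bound is a concave quadratic in $e$. As in \cite{AE13}, it is therefore enough to check it at the ends of an interval. Table 3 gives the results, with minima rounded down.

\begin{center}
\begin{tabular}{|c|c|c|l|c|}
\hline
$d$&range of $e$&$s$&lower bound for $\ehk(R)$&minimum\\ \hline\hline
4&$4$&$5/2$&$e(538-77e)/384$&2.39\\
4&$[5,10]$&$2$&$e(15-e)/24$&2.08\\
4&$[11,20]$&$7/4$&$e(2320-81e)/6144$&2.27\\
4&$[21,48]$&$3/2$&$e(80-e)/384$&3.22\\
4&$[49,\infty)$&$1$&$e/24$&2.04\\ \hline
5&$[6,10]$&$5/2$&$e(2039-119e)/3840$&2.07\\
5&$[11,44]$&$2$&$e(55-e)/240$&2.01\\
5&$[45,240]$&$3/2$&$e(477-e)/7680$&2.53\\
5&$[241,\infty)$&$1$&$e/120$&2.008\\ \hline
\end{tabular}

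\medskip Table 3
\end{center}

Every row contradicts $\ehk(R)<2$, and Theorem \ref{Main} follows.\qed

\section{Conclusion}
\subsection{Higher Dimensions}

We have not answered Question \ref{Q} for arbitrary rings of dimension $5$ or more. In dimension $5$, the arguments above also cover every ring with $e\le4$, Gorenstein or not. The first case they miss has $e=5$, with $R/J^*$ of Hilbert function $1,2,1$. There \eqref{Vol} gives only about $1.98$, and Lemma \ref{Subring} does not apply.

\subsection{Hypersurfaces in Odd Characteristic}

For hypersurfaces of characteristic $3$, the question contains a problem in linear algebra. Let $B=k[x_1,\dots,x_n]/(x_1^3,\dots,x_n^3)$, and suppose that $f\in B$ satisfies $f^2=0$. The radical extension $S[Y]/(Y^3-f)$ has a critical equation, and its Hilbert-Kunz multiplicity is $3^{1-n}\lambda(B/fB)$. A positive answer to Question \ref{Q} would therefore imply that $\dim fB\le3^{n-1}$ for every $n$. We do not know whether this holds in general.

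\begin{thebibliography}{JNSWY23}

\bibitem[AE08]{AE08} I.~M. Aberbach and F.~Enescu, Lower bounds for Hilbert-Kunz multiplicities in local rings of fixed dimension, \emph{Michigan Math. J.} 57 (2008), 1--16.

\bibitem[AE13]{AE13} I.~M. Aberbach and F.~Enescu, New estimates of Hilbert-Kunz multiplicities for local rings of fixed dimension, \emph{Nagoya Math. J.} 212 (2013), 59--85.

\bibitem[BC97]{BC} R.-O. Buchweitz and Q.~Chen, Hilbert-Kunz functions of cubic curves and surfaces, \emph{J. Algebra} 197 (1997), 246--267.

\bibitem[BE04]{BE} M.~Blickle and F.~Enescu, On rings with small Hilbert-Kunz multiplicity, \emph{Proc. Amer. Math. Soc.} 132 (2004), 2505--2509.

\bibitem[BS15]{BS} B.~Bhatt and A.~K. Singh, The $F$-pure threshold of a Calabi-Yau hypersurface, \emph{Math. Ann.} 362 (2015), 551--567.

\bibitem[CA24]{CA} N.~O. Cox-Steib and I.~M. Aberbach, Bounds for the Hilbert-Kunz multiplicity of singular rings, arXiv:2402.05822.

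\bibitem[Eis95]{Ei} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[ES05]{ES} F.~Enescu and K.~Shimomoto, On the upper semi-continuity of the Hilbert-Kunz multiplicity, \emph{J. Algebra} 285 (2005), 222--237.

\bibitem[Gla96]{Gl} D.~Glassbrenner, Strong $F$-regularity in images of regular rings, \emph{Proc. Amer. Math. Soc.} 124 (1996), 345--353.

\bibitem[GN01]{GN} S.~Goto and Y.~Nakamura, Multiplicity and tight closures of parameters, \emph{J. Algebra} 244 (2001), 302--311.

\bibitem[HH89]{HH} M.~Hochster and C.~Huneke, Tight closure and strong $F$-regularity, \emph{M\'em. Soc. Math. France} 38 (1989), 119--133.

\bibitem[JNSWY23]{JNSWY} J.~Jeffries, Y.~Nakajima, I.~Smirnov, K.-i. Watanabe and K.-i. Yoshida, Lower bounds on Hilbert-Kunz multiplicities and maximal $F$-signatures, \emph{Math. Proc. Cambridge Philos. Soc.} 174 (2023), 247--271.

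\bibitem[WY00]{WY00} K.-i. Watanabe and K.-i. Yoshida, Hilbert-Kunz multiplicity and an inequality between multiplicity and colength, \emph{J. Algebra} 230 (2000), 295--317.

\bibitem[WY05]{WY05} K.-i. Watanabe and K.-i. Yoshida, Hilbert-Kunz multiplicity of three-dimensional local rings, \emph{Nagoya Math. J.} 177 (2005), 47--75. Numbering as in arXiv:math/0307294.

\end{thebibliography}
\end{document}
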